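\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}

\newenvironment{proof}{{\bf Proof}:}{\vskip 5mm }

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\sr}{\rightarrow}
\newcommand{\zz}{{\bf Z}}
\newcommand{\qq}{{\bf Q}}
\newcommand{\rr}{{\bf R}}
\newcommand{\cc}{{\bf C}}
\newcommand{\oo}{\otimes}
\newcommand{\af}{{\bf A}^1}
\newcommand{\gm}{{\bf G}_m}
\newcommand{\tM}{\tilde{M}}

\begin{document}

\begin{center}
{\Large\bf Motivic Eilenberg-MacLane spaces below the diagonal}\\
\vspace{3mm}
{Claude. Autonomous unpublished manuscript}
\end{center}
\tableofcontents
\parskip=0.15in

\section{Introduction}
We begin with a remark about regulators.

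{\em Let $X$ be a smooth complex variety and let $p<q$. Beilinson's regulator assigns to every class in $H^{p,q}(X,\zz)$ a class in $H^{p-1}(X(\cc),\rr)$. It is a cohomology operation which lowers the degree.}

Singular cohomology has no such operations. The space $K(\zz,p,q)$ which represents $H^{p,q}(-,\zz)$ must therefore be quite unlike its topological namesake when $p<q$. In this paper we describe its motive.

The theory of simplicial radditive functors \cite{SRF} was developed in order to apply symmetric powers to motivic spaces. Voevodsky used it in \cite{MEMS} to describe the motive of $K(A,p,q)$ for $p\ge q$ in characteristic zero. His method presents this space as the infinite symmetric power of a Moore space. For $p\ge 2q$ and field coefficients the answer is a sum of Tate motives, a fact which enters the proof of the Bloch-Kato conjecture. Bachmann and Hopkins \cite{BH} have recently determined the motives of the spaces $K(\zz_{(l)},2q,q)$ in characteristic $l$. The range $p<q$ is left open in the introduction to \cite{MEMS}, where it is pointed out that the Moore spaces are missing there and that the spaces $K(\qq,p,q)$ appear to be very complicated.

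Let $k$ be an algebraically closed field of characteristic zero. For finite $A$ and $p<q$ the space $K(A,p,q)$ is equivalent to $K(A,p,p)$ by the Beilinson-Lichtenbaum theorem, so the essential case is $A=\zz$. Set
$$N_{p,q}=(\tau^{\le p}\qq(q))[p].$$
Our main structural result, Theorem \ref{main}, states that for $2\le p<q$ there is a distinguished triangle of motives with integral coefficients
\begin{equation}
\label{tri}
\tM(K(\qq/\zz,p-1,p-1))\sr \tM(K(\zz,p,q))\sr \bigoplus_{n\ge 1}Sym^n(N_{p,q})\sr
\end{equation}
whose first term is torsion and whose third term is uniquely divisible. The first term lies in the range treated in \cite{MEMS} and does not depend on $q$. In particular the classification of operations from $H^{p,q}(-,\zz)$ to motivic cohomology with finite coefficients reduces to the diagonal (Corollary \ref{ops}).

The third term confirms Voevodsky's expectation. Theorem \ref{modular} shows that every newform of weight between $2$ and $p$, of any level, contributes to the Hodge realization of the single space $K(\zz,p,q)$. For example, the homology of $K(\zz,2,3)$ contains $H_1(E)$ for every elliptic curve $E$ over $\qq$. It follows that for $p\ge 2$ and $q\ge 1$ the rational motive of $K(\zz,p,q)$ is mixed Tate if and only if $p\ge q$. Below the diagonal it cannot be built from any finite list of varieties (Theorem \ref{threshold}). It also follows that the sheaves of unramified Milnor K-theory ${\cal K}^M_q$, $q\ge 3$, are not mixed Tate motives.

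The place of the Moore spaces is taken by Theorem \ref{nilp}. For an effective motive $N$ which is geometrically connected (Definition \ref{conn}), it says that the augmentation ideal in the Pontryagin algebra of the Eilenberg-MacLane space of $N$ is locally nilpotent, with integral coefficients. From it we obtain the motive of the Eilenberg-MacLane space of an arbitrary rational motive (Theorem \ref{rational} and Remark \ref{components}).

The model for Theorem \ref{nilp} is Bloch's theorem on zero cycles on abelian varieties \cite{Bloch}. The use of symmetric powers of curves in its proof follows \cite{Nil} and, for integral coefficients, \cite{MP}. The decomposition of a Hopf algebra by its power maps is classical. For commutative algebraic groups the resulting description of the rational motive as a symmetric algebra is proved in \cite{AEH}. The regulator classes which we use are those of Beilinson \cite{Bmod} and Deninger-Scholl \cite{DS}. A conjectural picture of the relation between motives and sheaves with transfers can be found in \cite{Bgen}.

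Our description has limits. It expresses the motive of $K(\zz,p,q)$ in terms of $N_{p,q}$ and does not compute the cohomology sheaves of this complex. We do not treat positive characteristic. We also do not decide whether the motives of $K(\qq,0,q)$ and $K(\qq,1,q)$ are mixed Tate. Theorem \ref{low} shows that the first question is equivalent to the Beilinson-Soul\'e vanishing conjecture, and the second to this conjecture together with the rigidity conjecture.

\section{Eilenberg-MacLane spaces of effective motives}
\subsection{Spaces and their motives}
Throughout, $k$ is algebraically closed of characteristic zero and $Sm$ is the category of smooth quasi-projective $k$-schemes. We work with $\infty$-categories, so that all colimits and tensor products are derived. A {\em space} is a presheaf of homotopy types on $Sm$. It is {\em finite} if it lies in the closure of $Sm$ under finite colimits. Every space is a filtered colimit of finite ones.

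Let $DM$ be the unbounded category of effective motives over $k$ with integral coefficients and $DM_{\qq}$ its subcategory of uniquely divisible objects. The functor $M$ from spaces to $DM$ preserves colimits, takes products to tensor products and inverts Nisnevich local equivalences. We write $\tM$ for the reduced motive of a pointed space. An object of $DM$ is {\em mixed Tate} if it lies in the localizing subcategory generated by the $\zz(j)$, $j\ge 0$.

We recall some standard facts (see \cite{MVW}). The objects $M(X)$, $X\in Sm$, are compact generators of $DM$. The Nisnevich sheaves $\pi_iN$ associated with $X\mapsto Hom(M(X)[i],N)$ are the homology objects of a non-degenerate $t$-structure. Its heart is the category $HI$ of homotopy invariant sheaves with transfers. We call $N$ {\em $n$-connective} if $\pi_iN=0$ for $i<n$, and {\em connective} if it is $0$-connective. Motives of spaces are connective, connectivities add under tensor products, and $Hom(M(X),N)=0$ if $N$ is $n$-connective with $n>\dim X$.

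For $G\in HI$ and connected $X$ the map $G(X)\sr G(k(X))$ is injective. For a finitely generated extension $F$ of $k$, passage to the limit makes $G$ a homotopy invariant presheaf with transfers on smooth $F$-schemes. A section of $G$ over such a scheme $Y$ therefore defines a homomorphism $H_0(Y)\sr G(F)$, where $H_0(Y)$ is the zeroth Suslin homology of $Y$ over $F$.

Let $\gamma$ be the forgetful functor from $DM_{\qq}$ to the derived category of Nisnevich sheaves of $\qq$-vector spaces on $Sm$, and let $\lambda$ be its left adjoint. The functor $\lambda$ is symmetric monoidal, and $M(Y)\oo\qq=\lambda(\qq[Y])$, where $\qq[Y]$ is the complex of rational chains of $Y$. We will need the following result of Ayoub \cite[Th. B.1]{Ayoub}, stated here in combination with the equivalence of Nisnevich and \'etale motives with rational coefficients \cite[Lect. 14]{MVW}.
\begin{theorem}
\label{ayoub}
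The functor $\gamma$ is fully faithful and the complexes in its image satisfy \'etale descent. In particular $\lambda\gamma=Id$, and $\lambda$ annihilates the complexes which are locally acyclic in the \'etale topology.
\end{theorem}

For $N\in DM$ let $K(N)$ be the space $X\mapsto Map(M(X),N)$. It is a Nisnevich sheaf of infinite loop spaces with homotopy sheaves $\pi_iN$, $i\ge 0$, and it depends only on the connective cover $\tau_{\ge 0}N$. By definition $K(A,p,q)=K(A(q)[p])$. The object
$${\cal A}_N=M(K(N))$$
is an augmented commutative algebra in $DM$, which we call the Pontryagin algebra of $N$.
\begin{lemma}
\label{principal}
If $N'\sr N\sr N''$ is a cofiber sequence of connective motives then ${\cal A}_{N''}={\cal A}_N\oo_{{\cal A}_{N'}}\zz$.
\end{lemma}
\begin{proof}
The functor $\Omega^{\infty}$ commutes with geometric realizations of connective spectra. Hence the map from the bar construction $B(K(N),K(N'),pt)$ to $K(N'')$ is an equivalence on stalks. Apply $M$.
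\end{proof}
For a space $T$ the diagonal of $T$ makes ${\cal A}_N(T)=Hom(M(T),{\cal A}_N)$ a commutative ring. A map $t:T\sr K(N)$ defines an element $[t]=M(t)$ of this ring, and
\begin{equation}
\label{mult}
[0]=1,\qquad [t+t']=[t][t'].
\end{equation}
In particular $\pi_0{\cal A}_N$ is a sheaf of rings, and there is a map of sheaves of sets $[-]:\pi_0N\sr \pi_0{\cal A}_N$ which satisfies (\ref{mult}).

\subsection{Nilpotence in Pontryagin algebras}
\begin{definition}
\label{conn}
Let $N$ be a connective motive and $G=\pi_0N$. Denote by $D(N)$ the quotient of $G(k)$ by the subgroup generated by the differences $\alpha(x)-\alpha(y)$, where $X\in Sm$ is connected, $\alpha\in G(X)$ and $x,y\in X(k)$. The motive $N$ is called geometrically connected if $D(N)=0$.
\end{definition}
This is much weaker than the condition $G=0$. It holds for $\gm$, for abelian varieties, and whenever $G(k)=0$.
\begin{lemma}
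\label{curve}
Let $C$ be a smooth, affine, geometrically connected curve over a field $F$ of characteristic zero, and let $a,b\in C(F)$. Let $\sigma:C^n\sr S^nC$ be the projection to the symmetric power. For $n$ large the zero cycle
$$z_n=\sigma_*\big(([a]-[b])^{\times n}\big)=\sum_{i=0}^n(-1)^{n-i}\binom{n}{i}[ia+(n-i)b]$$
vanishes in $H_0(S^nC)$.
\end{lemma}
\begin{proof}
Let $s:S^{i-1}C\sr S^iC$ denote the addition of the point $b$. We show that $z_n$ lies in the image of $s_*$, and then construct an operator which kills this image and fixes $z_n$.

Let $\bar C$ be the smooth compactification of $C$, let $g$ be its genus and let $Z=\bar C-C$. Suppose that $n\ge 2g+\deg Z$. A closed point of $S^nC$ with residue field $E$ gives an effective divisor $\Delta$ of degree $n$ on $C_E$. Let $f_0$ be the canonical section of ${\cal O}(\Delta)$ on $\bar C_E$. Since $H^1({\cal O}(\Delta-Z-b))=0$, there is a section $f_1$ which agrees with $f_0$ on $Z$ and vanishes at $b$. The sections $(1-t)f_0+tf_1$ vanish nowhere on $Z$. Their divisors define a morphism $\af_E\sr S^nC$ which joins $\Delta$ to a point in the image of $s$. Thus $s_*:H_0(S^{n-1}C)\sr H_0(S^nC)$ is surjective.

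Let $t_i$ be the finite correspondence from $S^nC$ to $S^iC$ defined by the finite flat morphism $S^iC\times S^{n-i}C\sr S^nC$ and the first projection. Set
$$e=\sum_{i=0}^n(-1)^{n-i}s^{n-i}\circ t_i.$$
Over the generic point of $C^n$ one sees that $t_i\circ\sigma$ is the sum of the maps $\sigma\circ pr_S$ over the subsets $S\subset\{1,\dots,n\}$ with $i$ elements. Hence
$$e\circ\sigma=\sigma\circ(Id-b)^{\oo n},$$
where $b$ also stands for the constant map $C\sr C$. This formula gives $e(z_n)=z_n$. It also gives $e\circ s\circ\sigma=0$, because $(Id-b)\circ b=0$. Composition with a dominant morphism is injective on finite correspondences, so $e\circ s=0$. Therefore $e$ acts by zero on $H_0(S^nC)$, and $z_n=0$.
\end{proof}
\begin{proposition}
\label{fields}
Let $N$ be geometrically connected, let $X\in Sm$ and let $\alpha\in (\pi_0N)(X)$. Then $[\alpha]-1$ is nilpotent in $(\pi_0{\cal A}_N)(X)$.
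\end{proposition}
\begin{proof}
Set $G=\pi_0N$ and $R=\pi_0{\cal A}_N$. We may assume that $X$ is connected, and it is enough to prove nilpotence in $R(F)$ for $F=k(X)$. Call $\beta\in G(F)$ unipotent if $[\beta]-1$ is nilpotent. By (\ref{mult}) the unipotent elements form a subgroup.

Let $C$, $a$, $b$ be as in Lemma \ref{curve} and let $\beta\in G(C)$. We claim that $\beta(a)-\beta(b)$ is unipotent. After subtracting a constant we may assume that $\beta(b)=0$. The universal divisor is a finite correspondence from $S^nC$ to $C$. Let $\beta_n\in G(S^nC)$ be the pull-back of $\beta$ along it. The value of $\beta_n$ at $ia+(n-i)b$ is $i\beta(a)$. Hence the homomorphism $H_0(S^nC)\sr R(F)$ defined by $[\beta_n]$ sends $z_n$ to $([\beta(a)]-1)^n$, and the claim follows from the lemma.

Now let $Y\in Sm$ be connected and $\beta\in G(Y)$. By Bertini's theorem \cite{KA}, any two distinct $F$-points $y,y'$ of $Y_F$ lie on a smooth, affine, geometrically connected curve in $Y_F$. So $\beta(y)-\beta(y')$ is unipotent. Since $D(N)=0$, all elements of $G(k)$ are unipotent. Finally, let $\eta\in X(F)$ be the generic point and $x\in X(k)$. Then $\alpha(\eta)=(\alpha(\eta)-\alpha(x))+\alpha(x)$ is unipotent.
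\end{proof}
\begin{theorem}
\label{nilp}
Let $N$ be a geometrically connected motive, $T$ a finite space and $t:T\sr K(N)$ a map. Then $[t]-1$ is nilpotent in ${\cal A}_N(T)$.
\end{theorem}
\begin{proof}
Suppose first that $T\in Sm$. By Proposition \ref{fields} some power $u$ of $[t]-1$ maps to zero in $(\pi_0{\cal A}_N)(T)$, and so factors through $\tau_{\ge 1}{\cal A}_N$. Then $u^n$ factors through the $n$-connective object $(\tau_{\ge 1}{\cal A}_N)^{\oo n}$ and vanishes for $n>\dim T$.

Suppose next that $T$ is the push-out of $T_1\leftarrow T_0\sr T_2$. The diagonals map this push-out square to the square formed by $T_1\times T_2$, $T_1\times T$, $T\times T_2$ and $T\times T$. Passing to total cofibers, we see that the composition
$$M(T)\sr M(T)\oo M(T)\sr M(T)/M(T_1)\oo M(T)/M(T_2)$$
is zero. Hence the product of an element of ${\cal A}_N(T)$ which vanishes on $T_1$ with one which vanishes on $T_2$ is zero. So the theorem holds for $T$ if it holds for $T_1$ and $T_2$. It is trivial for the empty space, and therefore holds for all finite spaces.
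\end{proof}

\subsection{Uniquely divisible motives}
\begin{proposition}
\label{acyclic}
Let $N$ be geometrically connected and let $l$ be a prime which acts invertibly on $N$. Then $\tM(K(N))\oo\zz/l=0$.
\end{proposition}
\begin{proof}
We take all motives with coefficients in $\zz/l$. Multiplication by $l$ on $N$ induces an automorphism $\psi_l$ of the algebra ${\cal A}_N$. For $t:T\sr K(N)$ with $T$ finite and for $j$ large, Theorem \ref{nilp} gives
$$\psi_l^j\circ([t]-1)=[t]^{l^j}-1=([t]-1)^{l^j}=0.$$
So $[t]=1$, which means that the map $M(T)\sr \tM(K(N))$ is zero. Every morphism from a compact object to $\tM(K(N))$ factors through one of these maps. Hence $\tM(K(N))=0$.
\end{proof}
For the rational part we need some linear algebra. Consider objects $U$ of $DM_{\qq}$ with an automorphism $\psi$, that is, $\qq[\psi^{\pm1}]$-modules in $DM_{\qq}$. They form a symmetric monoidal category, with $\psi$ acting diagonally on tensor products. For $n\ge 0$ let $U_n$ be the fiber of
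$$U\sr U[(\psi-2^n)^{-1}].$$
The functor $U\mapsto U_n$ is exact and preserves colimits. We say that $U$ has {\em degree $n$} if $U_n=U$. The objects of degree $n$ form the localizing subcategory generated by the modules over $\qq[\psi]/(\psi-2^n)$. Therefore degrees add under tensor products.

Suppose that every morphism from a compact object of $DM_{\qq}$ to $U$ is annihilated by a product of operators $\psi-2^n$. Then for compact $P$ the group $Hom(P,U_n)$ is the primary component of $Hom(P,U)$ at $2^n$, and so $U=\oplus_nU_n$. The same remarks apply to complexes of sheaves, with stalks in place of morphisms from compact objects.

For $N\in DM_{\qq}$ we let $\psi$ act on $N$ by multiplication by $2$, and on ${\cal A}_N\oo\qq$ by functoriality.
\begin{lemma}
\label{connected}
Let $L\in DM_{\qq}$ be $1$-connective and let $B={\cal A}_L\oo\qq$. Then $B_1\cong L$, and the map of algebras $Sym(B_1)\sr B$ is an isomorphism.
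\end{lemma}
\begin{proof}
Let $B'=\qq[K(L)]$. The stalks of $K(L)$ are connected infinite loop spaces with rational homotopy groups. The homology of such a space is the free graded commutative algebra on its homotopy groups \cite{MM}, and $\psi$ acts on the $n$-th symmetric power by $2^n$. So the counit $B'_1\sr\gamma L$ and the map $Sym(B'_1)\sr B'$ are isomorphisms on stalks. Apply $\lambda$ and use Theorem \ref{ayoub}.
\end{proof}
\begin{theorem}
\label{rational}
For a geometrically connected $N\in DM_{\qq}$ there is an isomorphism in $DM$
$$\tM(K(N))\cong\bigoplus_{n\ge 1}Sym^n(N).$$
\end{theorem}
\begin{proof}
By Proposition \ref{acyclic} the object $I=\tM(K(N))$ is uniquely divisible. It is therefore the augmentation ideal of ${\cal A}={\cal A}_N\oo\qq$.

Let $t:T\sr K(N)$ be a map from a finite space. By Theorem \ref{nilp} the element $v=\log[t]$ of $Hom(M(T),{\cal A})$ is defined and nilpotent. Composition with $\psi$ is a ring endomorphism which sends $[t]$ to $[t]^2$. So it multiplies $v^n$ by $2^n$. The element
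$$[t]-1=\sum_{n\ge 1}v^n/n!$$
is thus annihilated by a product of operators $\psi-2^n$ with $n\ge 1$. It follows that $I=\oplus_{n\ge 1}I_n$. The inclusion of $I_1$ defines a $\psi$-equivariant map of augmented algebras
$$\phi:Sym(I_1)\sr{\cal A}.$$

For an augmented $\qq$-algebra ${\cal R}$ with augmentation ideal $J$, the bar construction $B({\cal R})=\qq\oo_{\cal R}\qq$ has a natural increasing exhaustive filtration with quotients $J^{\oo s}[s]$, $s\ge 0$. For both of our algebras $J$ is a sum of objects of positive degree. So only the quotients with $s\le n$ contribute in degree $n$. In particular $B({\cal A})_1=I_1[1]$.

Lemma \ref{principal}, applied to $N\sr 0\sr N[1]$, gives $B({\cal A})={\cal A}_{N[1]}\oo\qq$. By Lemma \ref{connected} we have $I_1\cong N$, and
$$B(\phi):Sym(I_1[1])\sr B({\cal A})$$
is an isomorphism. We prove by induction on $n\ge 1$ that $\phi$ is an isomorphism in degree $n$. If this is known in lower degrees, then $B(\phi)$ induces in degree $n$ an isomorphism on all the quotients with $s\ge 2$. It must then induce an isomorphism on the remaining quotient $s=1$, which is the required assertion.
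\end{proof}
\begin{remark}\rm
\label{components}
The theorem determines $M(K(N))$ for every connective $N\in DM_{\qq}$. Evaluation at a closed point defines an epimorphism in $HI$ from $\pi_0N$ to the constant sheaf $D(N)$. The fiber $N^0$ of $N\sr D(N)$ is geometrically connected. As a sheaf, $K(N)$ is a disjoint union of translates of $K(N^0)$ indexed by $D(N)$.
\end{remark}

\section{The spaces $K(A,p,q)$ for $p<q$}
\subsection{Torsion part and rational part}
Let ${\cal H}^i$ denote Nisnevich cohomology sheaves. We have $N_{p,q}=\tau_{\ge 0}(\qq(q)[p])$ and $K(\qq,p,q)=K(N_{p,q})$. For $p\ge q$ the truncation has no effect.

We use two known results. The first is a consequence of Borel's computation of the rational K-theory of number fields \cite{Borel}:
\begin{equation}
\label{borel}
H^{p,q}(\bar\qq,\qq)=0\qquad\text{for $q\ge 1$ and $p\ne 1$.}
\end{equation}
The second is the Beilinson-Lichtenbaum theorem \cite{BK}, which identifies $\zz/n(q)$ with $\tau^{\le q}R\epsilon_*\mu_n^{\oo q}$, where $\epsilon$ is the change of topology from \'etale to Nisnevich. After a compatible choice of roots of unity in $k$ it gives, for $A=\zz/n$ or $\qq/\zz$,
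\begin{equation}
\label{bl}
\tau_{\ge 0}(A(q)[p])\cong A(p)[p]\qquad\text{for $0\le p\le q$.}
\end{equation}
\begin{lemma}
\label{isconn}
For $q\ge 1$ and $p\ne 1$ the motive $N_{p,q}$ is geometrically connected.
\end{lemma}
\begin{proof}
Any element of $H^{p,q}(k,\qq)$ is of the form $\alpha(y)$, where $X$ is a smooth connected variety over $\bar\qq$, $\alpha\in H^{p,q}(X,\qq)$ and $y\in X(k)$. For $x\in X(\bar\qq)$ we have $\alpha(x)=0$ by (\ref{borel}), and $X_k$ is connected.
\end{proof}
The next lemma rests on a well known weight argument (see e.g. \cite[App. C]{CTS}).
\begin{lemma}
\label{sequence}
For $1\le p<q$ there is a cofiber sequence of connective motives
$$\qq/\zz(p-1)[p-1]\sr\tau_{\ge 0}(\zz(q)[p])\sr N_{p,q}.$$
\end{lemma}
\begin{proof}
Apply $\tau_{\ge 0}$ to the cofiber sequence $\qq/\zz(q)[p-1]\sr\zz(q)[p]\sr\qq(q)[p]$ and use (\ref{bl}). The result is again a cofiber sequence provided that the map ${\cal H}^p(\qq(q))\sr{\cal H}^p(\qq/\zz(q))$ is zero.

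For $X\in Sm$ the $l$-primary part of $H^{p,q}(X,\qq/\zz)$ is $H^p_{et}(X,\qq_l/\zz_l(q))$. The map from $H^{p,q}(X,\qq)$ to this group factors through $H^p_{et}(X,\qq_l(q))$. The image there of a motivic class is invariant under the Galois group of a finitely generated field of definition. By Deligne's theorem the weights of $H^p_{et}(X,\qq_l(q))$ are at most $2p-2q<0$. So this image is zero.
\end{proof}
\begin{lemma}
\label{torsion}
Let $r\ge 1$ and $I'=\tM(K(\qq/\zz,r,r))$. Then $I'\oo\qq=0$, and $I'\oo\zz/l$ is $1$-connective for every prime $l$.
\end{lemma}
\begin{proof}
Let $G={\cal H}^r(\qq/\zz(r))$, so that $G(F)=K^M_r(F)\oo\qq/\zz$ for a field $F$. The homotopy sheaves of $K(\qq/\zz,r,r)$ are torsion, so its complex of rational chains is locally equivalent to $\qq[G]$. Since $r\ge 1$, the \'etale sheaf associated with $G$ is zero. The first assertion now follows from Theorem \ref{ayoub}.

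Let $R=\pi_0M(K(\qq/\zz,r,r))$. The group $G(F)$ is generated by the elements $\alpha=\{a_1,\dots,a_r\}\oo\frac1n$. Consider the section $\beta=\{t,a_2,\dots,a_r\}\oo\frac1{nl}$ of $G$ over ${\bf G}_{m,F}$. We have $\beta(1)=0$ and $\beta(a_1^l)=\alpha$. In $H_0({\bf G}_{m,F})=\zz\oplus F^*$ the relation $[a_1^l]-[1]=l([a_1]-[1])$ holds. Evaluating $[\beta]$ on it we get $[\alpha]-1\in lR(F)$. By (\ref{mult}) the same is true for all $\alpha\in G(F)$.

Let $H=\pi_0(I'\oo\zz/l)$. Morphisms $I'\sr H$ correspond to maps of pointed sheaves $G\sr H$, and the canonical morphism corresponds to $\alpha\mapsto[\alpha]-1$. This map vanishes on fields, so it is zero. Since the canonical morphism is surjective on $\pi_0$, we get $H=0$.
\end{proof}
\begin{theorem}
\label{main}
Let $2\le p<q$. Then
$$\tM(K(\qq/\zz,p-1,p-1))\sr\tM(K(\zz,p,q))\sr\tM(K(\qq,p,q))$$
is a cofiber sequence in $DM$. Its first map is an isomorphism modulo every prime and its second map is a rational isomorphism. Its third term is isomorphic to $\bigoplus_{n\ge 1}Sym^n(N_{p,q})$.
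\end{theorem}
\begin{proof}
The last assertion follows from Lemma \ref{isconn} and Theorem \ref{rational}. Let ${\cal A}'\sr{\cal A}\sr{\cal A}''$ be the Pontryagin algebras of the three motives in Lemma \ref{sequence}. By Lemma \ref{principal} we have ${\cal A}''={\cal A}\oo_{{\cal A}'}\zz$. Lemma \ref{torsion} gives ${\cal A}'\oo\qq=\qq$, so ${\cal A}\sr{\cal A}''$ is a rational isomorphism.

Now take coefficients in $\zz/l$, and let $C$ be the cofiber of the map of ${\cal A}'$-modules ${\cal A}'\sr{\cal A}$. Since ${\cal A}''=\zz/l$ we have $C\oo_{{\cal A}'}\zz/l=0$. Hence $C=C\oo_{{\cal A}'}I'$, where $I'$ is the augmentation ideal. The module $C$ is connective, and $I'$ is $1$-connective by Lemma \ref{torsion}. By induction $C$ is $n$-connective for every $n$, so $C=0$.

It follows that the map from the cofiber of the first arrow to the third term is an isomorphism rationally and modulo every prime. So it is an isomorphism.
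\end{proof}
Together with (\ref{bl}) and the formula $K(A\oplus A',p,q)=K(A,p,q)\times K(A',p,q)$, this describes the motive of $K(A,p,q)$ for every finitely generated $A$ and $2\le p<q$.
\begin{cor}
\label{ops}
For $2\le p<q$ and $n\ge 1$ the Bockstein map induces an isomorphism
$$H^{*,*}(K(\zz,p,q),\zz/n)\cong H^{*,*}(K(\qq/\zz,p-1,p-1),\zz/n).$$
In particular the ring of operations on the left does not depend on $q$.
\end{cor}
\begin{example}\rm
The space $K(\qq/\zz,1,1)$ is the colimit of the spaces $B_{et}\mu_n$, and $B_{et}\mu_n$ is the complement of the zero section in ${\cal O}(-n)$ over ${\bf P}^{\infty}$. The cofiber of $M(B_{et}\mu_n)\sr M({\bf P}^{\infty})$ is a Thom motive, on which the passage from $n$ to $mn$ acts by multiplication by $m$. These cofibers therefore disappear modulo $l$ in the colimit. For every $q\ge 3$ we obtain
$$H^{*,*}(K(\zz,2,q),\zz/l)=\zz/l\,[\tau,c],$$
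where $\tau$ has bidegree $(0,1)$ and $c$ has bidegree $(2,1)$.
\end{example}

\subsection{Modular forms}
In this subsection $k$ is an algebraically closed subfield of $\cc$. Let $MHS$ be the category of graded polarizable rational mixed Hodge structures. It has cohomological dimension one. There is a tensor triangulated functor ${\cal R}$ from rational geometric motives to $D^b(MHS)$ such that the homology of ${\cal R}(M(X))$ is $H_*(X(\cc),\qq)$ with Deligne's Hodge structure. The map which it induces on motivic cohomology becomes Beilinson's regulator after extension of scalars to $\rr$. (See \cite{Huber} and \cite{Babs}; we use the covariant version.)

For any $N\in DM$ set
$$H_i(N)=\mathop{\rm colim}_{P\sr N\oo\qq}H_i({\cal R}(P)),$$
where $P$ runs through the compact objects of $DM_{\qq}$. This is a homological functor with values in ind-objects of $MHS$, and it commutes with filtered colimits. For a space $Y$ we write $H_i(Y)=H_i(M(Y))$.
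\begin{lemma}
\label{weights}
For a finite space $T$ and $p<q$ there is a natural isomorphism
$$Hom({\cal R}(M(T)),\qq(q)[p])=Ext^1_{MHS}(H_{p-1}(T),\qq(q)).$$
\end{lemma}
\begin{proof}
The weights of $H_i(T)$ are at least $-2i$. This is true for smooth varieties, and it is preserved under push-outs by the Mayer-Vietoris sequence. Since $\qq(q)$ has weight $-2q$ we get $Hom(H_p(T),\qq(q))=0$. The lemma follows from the universal coefficient sequence in $D^b(MHS)$.
\end{proof}
Thus a class $\alpha\in H^{p,q}(T,\qq)$ with $p<q$ has a regulator $r(\alpha)$ in $Ext^1(H_{p-1}(T),\qq(q))$, which is compatible with pull-backs. The next proposition makes precise the remark with which we began.
\begin{proposition}
\label{detect}
Let $p<q$, $X\in Sm$ and $\alpha\in H^{p,q}(X,\qq)$. Let $V$ be a simple Hodge substructure of $H_{p-1}(X)$ on which $r(\alpha)$ is nonzero. Then the map $X\sr K(\qq,p,q)$ defined by $\alpha$ embeds $V$ into $H_{p-1}(K(\qq,p,q))$.
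\end{proposition}
\begin{proof}
Otherwise $V$ maps to zero. Write $K(\qq,p,q)$ as a filtered colimit of finite spaces. Then our map factors through a finite space $T$ such that $V$ maps to zero in $H_{p-1}(T)$. The class $\alpha$ is the pull-back of a class on $T$. So $r(\alpha)$ vanishes on $V$, a contradiction.
\end{proof}
Let $f$ be a cuspidal newform of weight $w\ge 2$. The homological realization $V_f$ of its motive \cite{Scholl} is a direct summand of $H_{w-1}(X)$ for a smooth projective Kuga-Sato variety $X$. It has Hodge types $(0,1-w)$ and $(1-w,0)$. We use the following known non-vanishing result.
\begin{theorem}
\label{beilinson}
For every $n>w$ there is a class in $H^{w,n}(X,\qq)$ whose regulator is nonzero on $V_f$.
\end{theorem}
It is a consequence of the formula which expresses regulators of products of Eisenstein symbols through the nonzero numbers $L'(f,w-n)$. For $w=2$ this formula is due to Beilinson \cite[Th. 1.3]{Bmod}. For $w>2$ it is due to Deninger and Scholl \cite[\S5]{DS}; see also \cite{Gealy}. Only the case $w=2$ is needed for Theorem \ref{threshold} and Corollary \ref{milnor}.
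\begin{theorem}
\label{modular}
Let $2\le w\le p<q$ and let $f$ be a cuspidal newform of weight $w$. Then $V_f$ has a simple direct summand $V$ such that $V(p-w)$ embeds into $H_{p-1}(K(\zz,p,q))$.
\end{theorem}
\begin{proof}
By Theorem \ref{main} we may replace $K(\zz,p,q)$ by $K(\qq,p,q)$. Set $j=p-w$. Then $q-j>w$. By Theorem \ref{beilinson} there are a class $\beta\in H^{w,q-j}(X,\qq)$ and a simple summand $V$ of $V_f$ on which $r(\beta)$ is nonzero. Consider
$$\alpha=\beta\cup\{t_1,\dots,t_j\}\in H^{p,q}(X\times\gm^j,\qq).$$
The restriction of $\alpha$ to the direct summand $M(X)(j)[j]$ of $M(X\times\gm^j)$ is $\beta(j)[j]$. Hence $r(\alpha)$ is nonzero on $V(j)\subset H_{p-1}(X\times\gm^j)$, and Proposition \ref{detect} applies.
\end{proof}
\begin{example}\rm
If $f$ has rational coefficients then $V_f$ is simple. By the modularity theorem \cite{BCDT}, for $2\le p<q$ the Hodge structure $H_1(E)(p-2)$ embeds into $H_{p-1}(K(\zz,p,q))$ for every elliptic curve $E$ over $\qq$. The Hodge structure of Ramanujan's form $\Delta$ embeds into $H_{11}(K(\zz,12,13))$.
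\end{example}
\begin{theorem}
\label{threshold}
Let $p\ge 2$ and $q\ge 1$.
\begin{enumerate}
\item If $p\ge q$ then $M(K(\zz,p,q))\oo\qq$ is mixed Tate.
\item If $p<q$ then there is no finite set of geometric motives whose tensor products generate a localizing subcategory containing $M(K(\zz,p,q))\oo\qq$. In particular this motive is not mixed Tate.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion is the rational case of the results of \cite{MEMS}. We indicate how it follows from ours. For $p\ge q$ the motive $\qq/\zz(q)[p]$ is connective. Its homotopy sheaves are torsion, and its \'etale homotopy sheaves vanish in degrees less than $p$. As $p\ge 2$, the map $K(\zz,p,q)\sr K(\qq,p,q)$ is locally in the \'etale topology a bijection on components and a rational equivalence on each of them. So it induces an isomorphism of rational motives by Theorem \ref{ayoub}. By Lemma \ref{isconn} and Theorem \ref{rational}, the rational motive of the target is $Sym(\qq(q)[p])$.

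Let $p<q$, and suppose that such a finite set $P_1,\dots,P_m$ exists. Let $\cal T$ be the Tannakian category of pure Hodge structures generated by $\qq(1)$ and by the weight graded pieces of the $H_*(P_i)$. Its group is algebraic, of some dimension $d$. The motives $N$ such that all simple subquotients of $H_*(N)$ lie in $\cal T$ form a localizing subcategory which contains the tensor products of the $P_i$. By the preceding example, $\cal T$ contains $H_1(E)$ for every elliptic curve $E$ over $\qq$.

Choose curves $E_1,\dots,E_r$ over $\qq$ whose $j$-invariants are the inverses of distinct primes. They have no complex multiplication. They are pairwise non-isogenous over $\cc$, since their primes of potentially multiplicative reduction differ. The Mumford-Tate group of their product then contains $SL_2^r$ \cite{Imai}. So $d\ge 3r$ for every $r$, which is impossible.
\end{proof}
\begin{cor}
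\label{milnor}
For $q\ge 3$ the sheaf ${\cal K}^M_q={\cal H}^q(\zz(q))$ is not a mixed Tate motive, even after tensoring with $\qq$. In particular the homotopy $t$-structure does not restrict to mixed Tate motives.
\end{cor}
\begin{proof}
There is a cofiber sequence $N_{q-1,q}[1]\sr\qq(q)[q]\sr{\cal K}^M_q\oo\qq$. If the last term were mixed Tate, so would be $N_{q-1,q}$ and its symmetric powers. This contradicts Theorems \ref{main} and \ref{threshold}.
\end{proof}
\begin{remark}\rm
Let $X$ be smooth and projective over $\bar\qq$ and let $p<q$. Beilinson's conjectures on special values of $L$-functions predict that every simple summand of $H_{p-1}(X)$ satisfies the hypothesis of Proposition \ref{detect} for some $\alpha$. If so, then every pure motive over $\bar\qq$ occurs, up to a twist, in the realization of one of the spaces $K(\qq,p,q)$. We do not prove this.
\end{remark}

\subsection{The cases $p=0$ and $p=1$}
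In this subsection $k=\bar\qq$. We consider two conjectures about fields $F$ containing $\bar\qq$. The Beilinson-Soul\'e conjecture states that $H^{i,q}(F,\qq)=0$ for $i\le 0<q$. The rigidity conjecture states that $H^{1,q}(\bar\qq,\qq)\sr H^{1,q}(F,\qq)$ is bijective for $q\ge 2$.
\begin{theorem}
\label{low}
One has:
\begin{enumerate}
\item the motives of the spaces $K(\qq,0,q)$, $q\ge 1$, are all mixed Tate if and only if the Beilinson-Soul\'e conjecture holds,
\item the motives of the spaces $K(\qq,1,q)$, $q\ge 2$, are all mixed Tate if and only if both conjectures hold.
\end{enumerate}
\end{theorem}
\begin{proof}
For $N\in DM$ let $c(N)$ be the complex of constant sheaves associated with the complex of sections of $N$ over $k$. Call $N$ constant if the map $c(N)\sr N$ is an isomorphism. This map is always injective on homotopy sheaves, because nonempty smooth $k$-schemes have rational points.

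Let $p=0$ or $p=1$. By (\ref{borel}) and the formula $\qq(1)=\gm\oo\qq[-1]$, the conjectural statement in each case says exactly that $N_{p,q}$ is constant for all $q>p$. If this holds then $K(\qq,p,q)$ is a constant sheaf of sets, and its motive is a sum of copies of $\zz$.

Conversely, suppose that the motives in question are mixed Tate. We prove by induction on $q>p$ that $N=N_{p,q}$ is constant. We have ${\cal H}^i(\qq(q-1))=0$ for $i\le p-1$. For $q-1=p$ this is clear, and for $q-1>p$ it follows from the inductive assumption and (\ref{borel}). The functor $\underline{Hom}(\zz(1)[1],-)$ is $t$-exact, so the cancellation theorem gives
$$\underline{Hom}(\zz(1)[1],N)=\tau_{\ge 0}(\qq(q-1)[p-1])=0.$$
Hence $Hom(\zz(j)[i],N)=0$ for all $j\ge 1$ and all $i$. The same holds for $c(N)$. Let $C$ be the cofiber of $c(N)\sr N$. It has no cohomology over $k$, so $Hom(\zz(j)[i],C)=0$ for all $j\ge 0$. Therefore $C$ receives no nonzero morphisms from mixed Tate motives, and the composition
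$$\tM(K(N))\sr N\sr C$$
is zero. Its first arrow is the counit of an adjunction. It acquires a section after $K$ is applied, and so it is surjective on homotopy sheaves. It follows that $c(N)\sr N$ is surjective on homotopy sheaves, and $N$ is constant.
\end{proof}

\end{document}
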